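\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{An Exact Law for Two-Source Interference in\\
Ultraperipheral Collisions at RHIC and LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fourier transform of the transverse momentum spectrum of
photoproduced vector mesons is found in closed form for distances beyond
about four nuclear radii. In the standard equivalent photon amplitude,
the nuclear form factors and the strong absorption drop out there to all
orders. What remains is a known function times $\re(A_+A_-^*)$, where
$A_\pm$ are the $t=0$ amplitudes at the two possible photon energies.
This fixes the nonanalytic part of the interference dip and gives a
parameter-free polarization sum rule. Together with a dispersion
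relation in rapidity, it separates the two photon energies without
neutron tagging.
\end{abstract}

\section{Some features of interference in Ultraperipheral Collisions (UPC)}

Two heavy ions which miss each other still interact through their
equivalent photons. In the usual description, summarized by
Baur~\cite{baur}, a reaction at impact parameter $b$ has the probability
$P(b)=N(\omega,b)\,\sigma_{\gamma A}(\omega)$, where
$N\approx Z^2\alpha/\pi^2b^2$ for $\omega<\gamma/b$. For the coherent
production of a vector meson with mass $M$ and rapidity $y$, either ion
can supply the photon. Its energy is one of
\begin{equation}
\omega_\pm=\tfrac12 M e^{\pm y},
\qquad \kappa_\pm\equiv\omega_\pm/\gamma ,
\end{equation}
and the two possibilities interfere. This causes a dip at small meson
transverse momentum $p$~\cite{kn,hbt}.

The amplitude including the finite size of the target and the photon
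polarization is given in Refs.~\cite{hbt,xing,mss}; the most recent
implementation is Ref.~\cite{sartre}. In these works the spectrum is
obtained numerically or approximately, for a chosen nuclear profile and
a chosen absorption. The two photon energies are usually separated by
means of neutron tags~\cite{bkn,gsz,lhc}. This needs a model of
electromagnetic dissociation, see Ref.~\cite{dhl} for a recently found
correction. Peripheral~\cite{con} and proton-nucleus
collisions~\cite{ms} have been proposed as alternatives. We show that one
part of the spectrum can be calculated exactly for all profiles, and
that this part can be used to separate the two energies.

The equivalent photon field of a point charge in the transverse plane is
\begin{equation}
\vv e_\pm(\vv x)=-g\nabla K_0(\kappa_\pm x)=e_\pm(x)\,\hat{\vv x},\qquad
e_\pm=g\kappa_\pm K_1(\kappa_\pm x),\qquad g=\frac{Z\sqrt\alpha}{\pi},
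\end{equation}
so that $N(\omega_\pm,b)=e_\pm^2(b)$. A bounded spherical charge density
$\rho$, normalized to one, has the field $\vv E_\pm=\rho_\pm*\vv e_\pm$.
Here $*$ is the convolution in the plane and
$\rho_\pm(x)=\int dz\,\rho(\vv x,z)\cos\kappa_\pm z$. The fields
$\vv E_\pm$ are real, odd, bounded and square integrable.

With the ions at $0$ and $\vv b$, the amplitude for producing the meson
at the point $\vv x$ with polarization $i$ is~\cite{xing,mss}
\begin{equation}
\psi_i(\vv x,\vv b)=\Gamma_+(\vv x)\,E_{+,i}(\vv x-\vv b)
+\Gamma_-(\vv x-\vv b)\,E_{-,i}(\vv x).
\label{psi}
\end{equation}
The production profiles $\Gamma_\pm$ contain all of the QCD dynamics.
They may be any bounded, complex, axially symmetric functions. Writing
$\tilde f(\vv p)=\int d^2x\,e^{-i\vv p\cdot\vv x}f(\vv x)$, the spin
density matrix and the spectrum are
\begin{equation}
S_{ij}(\vv p)=\int\frac{d^2b}{(2\pi)^2}\,w(b)\,
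\tilde\psi_i\tilde\psi_j^*,\qquad
\frac{d\sigma}{dy\,d^2p}=S\equiv\sum_i S_{ii}.
\label{S}
\end{equation}
The weight $0\le w\le1$ is the probability of no strong interaction. All
neutron classes are summed over, except where a trigger is specified.

``Exact'' will always mean exact for Eqs.~(\ref{psi}) and (\ref{S}).
These equations neglect helicity flip, terms of order $p^2/M^2$ and
$1/\gamma^2$, nuclear deformation, inelastic emission of the photon, and
production by two-photon exchange with the target~\cite{coul}. We take
$\Gamma_\pm$ and $\rho$ to vanish outside a radius $R$, with $w=0$ for
$b<2R$ and $w=1$ for $b>b_0$, where $b_0\ge2R$. Diffuse surfaces are
treated in Section~2.

The photonuclear cross section is
$d\sigma_{\gamma A}/dt=|\tilde\Gamma_\pm(q)|^2/4\pi$. In the rest frame
of the target the photon energy is $\nu_\pm=2\gamma\omega_\pm$, and the
longitudinal momentum transfer is $M^2/2\nu_\pm=\kappa_\mp$. Hence
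$-t=q^2+\kappa_\mp^2$. For axially symmetric $f$, the value of
$\tilde f$ at $q^2=-\kappa^2$ is
\begin{equation}
m_\kappa[f]=\int d^2x\,f(x)\,e^{\kappa x_1}
=\int d^2x\,f(x)\,I_0(\kappa x).
\label{m}
\end{equation}
The amplitudes at $t=0$ and their product are therefore
\begin{equation}
A_\pm=\frac{m_{\kappa_\mp}[\Gamma_\pm]}{\sqrt{4\pi}},\qquad
|A_\pm|^2=\frac{d\sigma_{\gamma A}}{dt}(\nu_\pm,t=0),\qquad
H(y)\equiv A_+A_-^* .
\label{A}
\end{equation}

\section{Large distances: an exact law for the interference}

We study the Fourier transform of the spectrum,
\begin{equation}
C_{ij}(\vv r)=\int d^2p\;e^{i\vv p\cdot\vv r}S_{ij}(\vv p),\qquad
C(r)\equiv\sum_iC_{ii}=\frac{d\sigma}{dy}\,\langle J_0(pr)\rangle ,
\end{equation}
where the brackets denote the average over events. It is the analogue of
the Patterson function of crystallography~\cite{pat}. As in off-axis
holography~\cite{lu}, the cross term is displaced from the direct terms.
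In the imaging analysis of STAR~\cite{star} the square root of the
spectrum was transformed instead. The negative values found there at
large distance were attributed to the interference~\cite{klein}.

The main result is the following. \emph{For all
$r>r_0\equiv b_0+2R$ and all $\Gamma_\pm$, $\rho$ and $w$ as above,}
\begin{equation}
\boxed{\;C_{ij}(\vv r)=-\frac{8Z^2\alpha}{\pi}\,
\kappa_+\kappa_-K_1(\kappa_+r)K_1(\kappa_-r)\;
\hat r_i\hat r_j\;\re H(y).\;}
\label{main}
\end{equation}
Equivalently,
$C(r)=-8\pi\sqrt{N(\omega_+,r)N(\omega_-,r)}\,\re H$. For gold and lead,
$r_0\approx4R\approx30$~fm.

For pointlike nuclei this form is implicit in the familiar
$\cos(\vv p\cdot\vv b)$ term, see Ref.~\cite{kn} and Eq.~(6) of
Ref.~\cite{mss}. For extended nuclei that approximation folds $e_+e_-$
with both profiles. For equal profiles and $\kappa_\pm r\ll1$ this gives
a factor $1+2\overline{x^2}/r^2+\dots$, where $\overline{x^2}$ is the
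mean square radius of the profile. Eq.~(\ref{main}) states that in the
full amplitude all such corrections cancel, to every order in $R/r$ and
$\kappa_\pm R$.

For the proof we first need the field of an axially symmetric source
$f$. The average of $K_0(\kappa|\vv r-\vv x|)$ over the direction of
$\vv x$ is $I_0(\kappa r_<)K_0(\kappa r_>)$, where $r_<$ and $r_>$ are
the smaller and the larger of $r$ and $x$. This is the addition theorem
which is also used in relativistic Coulomb excitation~\cite{wa}. We
integrate it with $f$ and take the gradient. The boundary terms at $x=r$
cancel, and for either field $\vv e=\vv e_\pm$ we get
\begin{align}
(f*\vv e)(\vv r)&=g\kappa\,\hat{\vv r}
\Big[K_1(\kappa r)\!\int_{x<r}\! d^2x\,fI_0(\kappa x)
-I_1(\kappa r)\!\int_{x>r}\! d^2x\,fK_0(\kappa x)\Big]\nonumber\\
&=\vv e(\vv r)\,\big(m_\kappa[f]-\epsilon\big),\qquad
|\epsilon|\le2\int_{x>r}d^2x\,|f|\,I_0(\kappa x).
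\label{gauss}
\end{align}
The bound follows from $K_0(\kappa x)\le K_1(\kappa r)$ and
$I_1(\kappa r)\le I_0(\kappa x)$ for $x>r$.

The exponential form of Eq.~(\ref{m}) shows that
$m_\kappa[f*f']=m_\kappa[f]\,m_\kappa[f']$. Moreover
$m_{\kappa_\pm}[\rho_\pm]=1$, because $e^{\kappa x_1}\cos\kappa z$ is
harmonic in three dimensions and $\rho$ is spherical. Let $\Gamma$ be
either profile. The source $f=\Gamma*\rho_\pm$ vanishes beyond $2R$, so
\begin{equation}
(\Gamma*\vv E_\pm)(\vv r)=m_{\kappa_\pm}[\Gamma]\;\vv e_\pm(\vv r),
\qquad r>2R .
\label{mean}
\end{equation}

Next, the convolution theorem gives
\begin{equation}
C_{ij}(\vv r)=\int d^2b\,w(b)\int d^2x\;
\psi_i(\vv x+\vv r,\vv b)\,\psi_j^*(\vv x,\vv b).
\label{auto}
\end{equation}
Inserting Eq.~(\ref{psi}) we obtain two direct terms $D^\pm$ and two
cross terms. In a direct term both points lie in the same nucleus. With
$\vv x$ measured from the centre of that nucleus, the Schwarz inequality
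for the $b$ integral gives
\begin{equation}
|D^\pm_{ij}(\vv r)|\le\|\vv E_\pm\|_2^2\;
(|\Gamma_\pm|*|\Gamma_\pm|)(r),
\label{D}
\end{equation}
which is zero for $r>2R$. In the cross term containing
$\Gamma_-(\vv x+\vv r-\vv b)\,\Gamma_+^*(\vv x)$ we substitute
$\vv b=\vv r+\vv x+\vv x'$. As $\Gamma_-$ is even and $\vv E_+$ is odd,
this term becomes
\begin{equation}
X_{ij}(\vv r)=-\int d^2x\,d^2x'\;w(|\vv r+\vv x+\vv x'|)\;
\Gamma_+^*(x)E_{-,i}(\vv r+\vv x)\;
\Gamma_-(x')E_{+,j}(\vv r+\vv x').
\label{X}
\end{equation}
The other cross term is $X_{ji}^*(-\vv r)=X_{ji}^*(\vv r)$.

For $r>r_0$ the argument of $w$ exceeds $b_0$ on the whole support of
the integrand. Thus $w=1$, and the integral factorizes. Each profile is
now folded with the photon field of the \emph{other} amplitude. (The
corresponding pairing of momenta for an unrestricted $b$ integral is
noted in Ref.~\cite{xing}.) By Eqs.~(\ref{mean}) and (\ref{A}) this
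selects precisely the amplitudes at $t=0$:
\begin{equation}
X_{ij}=-(\Gamma_+^**E_{-,i})\,(\Gamma_-*E_{+,j})
=-4\pi A_+^*A_-\,e_+(r)e_-(r)\,\hat r_i\hat r_j .
\end{equation}
Adding $X_{ji}^*$ completes the proof of Eq.~(\ref{main}).

The threshold $r_0$ cannot be lowered. Take $w=\theta(b-b_0)$, profiles
which are positive for $x<R$, and $2R<r<r_0$. The vectors $\vv r+\vv x$
and $\vv r+\vv x'$ lie outside the charge and make angles of less than
$30^\circ$ with $\vv r$. The trace of the integrand in Eq.~(\ref{X}) is
then nonnegative, and $w$ removes a nonzero part of it.

The law survives two additions to Eq.~(\ref{psi}). Collisions with
$b<b_0$ may be given any amplitude confined to the two nuclei, including
hadronic production. Such an amplitude has a support of diameter less
than $r_0$ and does not contribute to Eq.~(\ref{auto}) at $r>r_0$.
Incoherent production is confined to the one nucleus which is excited,
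and contributes only at $r<2R$.

For a diffuse surface we drop the assumptions on the supports. We write
$w=1-(1-w)$ in Eq.~(\ref{X}) and apply Eq.~(\ref{gauss}) to the first
part. For every $r>0$ this gives
\begin{align}
C_{ij}&=-8\pi e_+e_-\,\hat r_i\hat r_j\,
\re\big[(A_+-\epsilon_+)(A_--\epsilon_-)^*\big]+\Delta_{ij},\nonumber\\
|\epsilon_\pm|&\le\frac1{\sqrt\pi}\int_{x>r}d^2x\,
|\Gamma_\pm*\rho_\mp|\,I_0(\kappa_\mp x),\\
|\Delta_{ij}|&\le|D^+_{ij}|+|D^-_{ij}|
+2\|\vv E_+\|_\infty\|\vv E_-\|_\infty\,
\big(|\Gamma_+|*|\Gamma_-|*(1-w)\big)(r),\nonumber
\end{align}
with $D^\pm$ bounded by Eq.~(\ref{D}). Suppose that $\Gamma_\pm$,
$\rho_\pm$ and $1-w$ fall off like $e^{-x/d}$ up to powers, as for
Woods-Saxon shapes with $d\approx0.55$~fm. Their convolutions then do
the same. If $\kappa_++\kappa_-<1/d$, the correction to
Eq.~(\ref{main}) is $e_+e_-\,O(e^{-\mu r})$ for every
$\mu<1/d-\kappa_+-\kappa_-$. There are still no power corrections.

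We return to finite supports and translate Eq.~(\ref{main}) into
momentum space. The result is
\begin{equation}
\frac{d\sigma}{dy\,dp^2}=\frac{2Z^2\alpha}{\pi}\,\re H\;\chi\coth\chi
+\Phi(p^2),\qquad
\cosh\chi=\cosh2y+\frac{2\gamma^2p^2}{M^2},
\label{dip}
\end{equation}
where $\Phi$ is an entire function, of exponential type at most $r_0$ in
$p$. The nonanalytic part of the dip is thus the function
$\chi\coth\chi$ which is known from soft photon emission.

To derive Eq.~(\ref{dip}), put $u=K_0(\kappa_+r)K_0(\kappa_-r)$. For
$r>0$ one has $g^2(\nabla^2-\kappa_+^2-\kappa_-^2)u=2e_+e_-$. The
distribution $C-4\pi g^2\re H\,(\kappa_+^2+\kappa_-^2-\nabla^2)u$
therefore vanishes for $r>r_0$. By the Paley-Wiener-Schwartz theorem its
transform, which we call $4\pi\Phi$, is entire and of the stated type. A
Feynman parameter $z$ and the substitution $z/(1-z)=v\kappa_-/\kappa_+$
give
\begin{align}
\tilde u(p)&=\int_0^1\frac{\pi\,dz}
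{z(1-z)p^2+z\kappa_+^2+(1-z)\kappa_-^2}\nonumber\\
&=\frac{\pi}{\kappa_+\kappa_-}\int_0^\infty\frac{dv}{v^2+2v\cosh\chi+1}
=\frac{\pi}{\kappa_+\kappa_-}\,\frac{\chi}{\sinh\chi}.
\end{align}
Eq.~(\ref{dip}) follows from
$p^2+\kappa_+^2+\kappa_-^2=2\kappa_+\kappa_-\cosh\chi$ and
$d\sigma/dy\,dp^2=\tilde C/4\pi$.

\section{The two photon energies: a separation without neutrons}

At $y=0$, Eq.~(\ref{main}) gives the forward photonuclear cross section
directly. At $y\ne0$ it gives $|A_+||A_-|\cos\delta$, where $\delta$ is
the relative phase. A sensitivity to this phase was noted in
Ref.~\cite{hbt}. We first determine $\delta$ and then the two moduli.

For the phase we assume the usual properties of an even-signature
amplitude at $t=0$. Let $A(\nu)$ be analytic in the upper half of the
annulus $e^{-Y}<|\nu|/\gamma M<e^{Y}$ and H\"older continuous up to its
boundary. Let $A(-\nu^*)=A(\nu)^*$, which fixes the irrelevant overall
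phase. Then for $|y|<Y$
\begin{equation}
\im H(y)=-\frac1\pi\int_{-Y}^{Y}dy'\,
\frac{\re H(y')-\re H(y)}{\sinh(y'-y)}+\epsilon_Y,\qquad
|\epsilon_Y|\le\frac{B}{\sinh(Y-|y|)},
\label{disp}
\end{equation}
with $B$ defined below. For a single amplitude such relations in
$\ln\nu$ are well known, see e.g.\ Ref.~\cite{bks}. The point here is
that the measured product obeys one by itself, at a fixed beam energy.

Indeed, $H(z)=A(\gamma Me^{z})\,A(\gamma Me^{i\pi-z})$ is analytic in
the rectangle $|\re z|<Y$, $0<\im z<\pi$. By crossing it equals
$A_+A_-^*$ at $z=y$ and $A_+^*A_-$ at $z=y+i\pi$. We integrate
$[H(z)-\re H(y)]/\sinh(z-y)$ around the rectangle. The poles at $y$ and
$y+i\pi$ lie on the contour, and each has residue $i\im H(y)$. The
principal value is therefore $-2\pi\im H(y)$. The two horizontal sides
add up to twice the integral in Eq.~(\ref{disp}). On the vertical sides,
of total length $2\pi$, we have $|\sinh(z-y)|\ge\sinh(Y-|y|)$. This
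proves Eq.~(\ref{disp}), with $B$ the maximum of $|H(z)-\re H(y)|$ on
these sides.

The constant $B$ is not measured. As in any truncated dispersion
relation, a bound on it has to be supplied. It is zero for a single
Regge pole, and a small phase enters $|H|$ only in second order.

With two beam energies the moduli follow from $H$ alone. Let $H_1$ and
$H_2$ belong to $\gamma_1$ and $\gamma_2=\gamma_1e^{\eta}$, and put
$a_n=|A(\gamma_1Me^{n\eta})|^2$. The definition of $H$ gives
\begin{equation}
a_0=H_1(0),\quad a_1=H_2(0),\quad
a_{-n}=\frac{|H_1(n\eta)|^2}{a_n},\quad
a_{n+1}=\frac{|H_2(n\eta)|^2}{a_{1-n}} .
\end{equation}
For nonvanishing amplitudes, the steps $n=1,2,\dots$ determine the
forward cross section at all these energies in turn. No profile and no
minimum impact parameter enter.

With one beam energy we use in addition the value $s_0$ of the coherent
$d\sigma/dy\,dp^2$ at $p=0$. For $b>2R$, Eq.~(\ref{mean}) gives
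\begin{equation}
\tilde\psi_i(0,\vv b)=\sqrt{4\pi}\,
\big[\lambda_-A_-e_-(b)-\lambda_+A_+e_+(b)\big]\,\hat b_i,\qquad
\lambda_\pm=\frac{m_{\kappa_\pm}[\Gamma_\pm]}
{m_{\kappa_\mp}[\Gamma_\pm]} .
\end{equation}
Suppose now that each profile is a constant phase times a nonnegative
function. For $y\ge0$ we have
$1\le I_0(\kappa_+x)/I_0(\kappa_-x)\le I_0(\kappa_+R)$ on the support.
So $\lambda_+$ and $1/\lambda_-$ lie between $1$ and $I_0(\kappa_+R)$,
whatever the shape. With
$n_{kl}=\lambda_k\lambda_l\int d^2b\,w\,e_ke_l$ for $k,l=\pm$,
Eq.~(\ref{S}) becomes
\begin{equation}
\Sigma\equiv s_0+2n_{+-}\re H=n_{++}|A_+|^2+n_{--}|A_-|^2 .
\end{equation}
The two terms on the right have the sum $\Sigma$ and the product
$n_{++}n_{--}|H|^2$. They are thus known up to their order. At large
enough $y$ the high energy term is the smaller one, since $n_{++}$ falls
exponentially with $\omega_+$. In that case
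\begin{equation}
\frac{d\sigma_{\gamma A}}{dt}(\nu_+,t=0)=
\frac{2n_{--}|H|^2}{\Sigma+\sqrt{\Sigma^2-4n_{++}n_{--}|H|^2}} .
\label{sol}
\end{equation}
The flux $n_{++}$, which is the one most sensitive to the absorption,
then enters only as a correction. The right hand side increases with
$|H|$. With $|H|$ replaced by $|\re H|$ it is therefore a lower bound,
which holds for either order and without any assumption of analyticity.

The dip need not be resolved in order to find $s_0$. We split
$s_0=\int d^2r\,C/4\pi$ at $r_0$ and use Eq.~(\ref{main}):
\begin{equation}
s_0=\frac{r_0}{2}\,\frac{d\sigma}{dy}
\Big\langle\frac{J_1(pr_0)}{p}\Big\rangle
-2\re H\int_{r>r_0}d^2r\;e_+e_- .
\end{equation}
Here, in contrast to Eq.~(\ref{main}), incoherent events must be
subtracted.

\section{Multiphoton processes: a check on the neutron trigger}

Additional photons excite the ions and lead to forward neutrons. A
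trigger class $c$ replaces $w(b)$ by $w(b)P_c(b)$~\cite{bkn,npa}. The
Coulomb deflection is too small to reveal $b$ at a
collider~\cite{baur}, so $P_c(b)$ is normally calculated. Its effect on
the interference has been observed, see e.g.\ Ref.~\cite{alice}. The
function $C(r)$ gives access to $P_c$ locally in $b$.

Take profiles of constant phase and $r>2R$. Only Eq.~(\ref{X}) and its
conjugate contribute. As seen above, the trace of the integrand is a
constant phase times a nonnegative weight. Wherever $C\ne0$, the ratio
of the tagged to the untagged transform is thus a weighted average of
$P_c(|\vv r+\vv x+\vv x'|)$, and
\begin{equation}
\inf_{|b-r|\le2R}P_c(b)\;\le\;\frac{C^{(c)}(r)}{C(r)}\;\le\;
\sup_{|b-r|\le2R}P_c(b).
\label{tag}
\end{equation}
The luminosity and the photoproduction amplitudes do not appear in these
bounds. The same inequality controls the change of $C(r)$ which is
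caused by a veto on dissociation products~\cite{dhl}.

\section{A sum rule for RHIC}

The decay $\rho^0\to\pi^+\pi^-$ shows a $\cos2\phi$ modulation, where
$\phi$ is the azimuth of the decay axis $\vv n$ relative to $\vv p$.
Model calculations are given in Refs.~\cite{xing,zha}.
Eq.~(\ref{main}) ties this modulation to the unpolarized spectrum.

By rotation and reflection symmetry,
$S_{ij}=\frac12S\delta_{ij}+S_2(\hat p_i\hat p_j-\frac12\delta_{ij})$.
The decay distribution is proportional to
$n_in_jS_{ij}\propto S+S_2\cos2\phi$, so the mean of $2\cos2\phi$ at
fixed $p$ is $S_2/S$. Integrating over the direction of $\vv p$, we find
the components of $C_{ij}$ along and across $\vv r$:
\begin{equation}
C_{\parallel,\perp}=\frac12\,\frac{d\sigma}{dy}\,
\big\langle J_0(pr)\mp2\cos2\phi\;J_2(pr)\big\rangle .
\end{equation}
According to Eq.~(\ref{main}), $C_\perp$ vanishes. The untagged sample
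therefore obeys
\begin{equation}
\big\langle J_0(pr)+2\cos2\phi\;J_2(pr)\big\rangle=0
\qquad\text{for all }r>r_0 .
\label{sum}
\end{equation}
This contains no parameter and holds in any rapidity interval.

Many RHIC data are taken with a neutron trigger~\cite{star}. For any
trigger class, profiles of constant phase and $r>2R$ one has instead
\begin{equation}
|C_\perp|\le\frac{R^2}{r^2-R^2}\,|C_\parallel| .
\end{equation}
To see this, let $\theta$ and $\theta'$ be the angles of the two fields
in Eq.~(\ref{X}) relative to $\vv r$. Then $C_\perp$ and $C_\parallel$
are integrals of $\sin\theta\sin\theta'$ and $\cos\theta\cos\theta'$
with the same weight of fixed sign, and $|\tan\theta|$, $|\tan\theta'|$
are at most $R/\sqrt{r^2-R^2}$. At $r=4R$ the factor is $1/15$. For gold
these relations hold to the extent that its deformation can be
neglected.

\section{Prospects at LHC}

The spherical $^{208}$Pb nucleus is the natural case for
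Eq.~(\ref{main}). For the $J/\psi$ at $\gamma=3000$ one has
$1/\kappa_+\approx380\,e^{-y}$~fm. At $y=3$ the amplitude $A_+$ probes
gluons at $x\approx3\times10^{-5}$. With $R=7.5$~fm and $r_0=30$~fm, the
factor $\kappa_+r_0K_1(\kappa_+r_0)$ is still about $0.4$ there. The
factors $\lambda_\pm$ in Eq.~(\ref{sol}) differ from one by at most
$4\%$ at $y=3$, and by about $0.5\%$ or less at $y=2$.

The rapidity dependence of $\re H$ is itself a test of low-$x$ dynamics.
Let $A(\nu)=\int d\mu(\beta)\,(-i\nu/\gamma M)^{\beta}$ be a
superposition of Regge powers with a real weight $\mu$. Then
\begin{equation}
\re H(y)=\iint d\mu(\beta)\,d\mu(\beta')\,
\cosh[(\beta-\beta')y]\,\cos\frac{\pi(\beta-\beta')}{2}.
\end{equation}
For a single power this is independent of $y$. If $\mu\ge0$ and the
exponents differ by at most one, it cannot decrease with $|y|$. An
observed decrease would exclude all such amplitudes. Absorptive
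corrections, which enter with negative weight, can produce one.

The price of the method is a small signal, as a rough estimate shows.
For a uniform disc at $y=0$ one has
$d\sigma/dy\approx16\pi g^2L|A|^2/R^2$ with
$L=\ln(1/\kappa b_0)\approx3$. Thus
$\langle J_0(pr)\rangle\approx-R^2/2Lr^2$, or about $-0.01$ at $r=4R$.
The variance of $J_0$ is about $\langle1/\pi pr\rangle\approx0.07$, so a
$10\%$ measurement needs of order $10^5$ events in an ideal detector.

An additive smearing of $\vv p$ which does not depend on $\vv p$
multiplies $C(r)$ by its Fourier transform. It does not mix different
$r$, and it cancels in Eq.~(\ref{tag}). A Gaussian resolution of 10~MeV
per component costs a factor $0.3$ in the signal at 30~fm, so a
resolution of about this size or better is needed. Radiative decays, the
two-photon continuum and the effects omitted from Eq.~(\ref{psi}) have
to be assessed in an actual analysis; this has not been done here.
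Surveys of the available measurements can be found in
Refs.~\cite{rev1,rev2}.

\end{document}
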